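\documentclass[11pt]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fu}{\mathfrak{u}}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title[Rigidity of representation zeta functions]{On a rigidity property of representation zeta functions of arithmetic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

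\begin{abstract}
The representation zeta function of a group records the number of its irreducible complex representations in each dimension. We study the inverse problem for arithmetic groups of higher rank with the congruence subgroup property. We prove that the zeta function determines the root system, the Dedekind zeta function of the field of definition, and the ambient algebraic group at almost all primes. Moreover, the groups with a given zeta function lie in finitely many commensurability classes. Conclusions of this kind were known under the much stronger hypothesis that the profinite completions are isomorphic.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $k$ be a number field, let $G$ be a simply connected, absolutely almost simple $k$-group, and let $\Gamma\subset G(k)$ be an arithmetic subgroup of higher rank. The number $r_n(\Gamma)$ of irreducible complex representations of $\Gamma$ of dimension $n$ is finite. The Dirichlet series
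\[
\zeta_\Gamma(s)=\sum_{n\ge1}r_n(\Gamma)n^{-s}
\]
is the \emph{representation zeta function} of $\Gamma$. Its systematic study began with Larsen and Lubotzky \cite{LL}, who showed that it has an Euler factorization if $\Gamma$ has the congruence subgroup property (CSP). Much of the later work concerns its abscissa of convergence. By Avni, Klopsch, Onn and Voll \cite{AKOV} the abscissa depends only on the root system of $G$, so it says nothing about $k$.

For compact semisimple Lie groups, Larsen \cite{Lar} proved that the degrees of the irreducible representations determine the Lie algebra. For arithmetic groups the known reconstruction theorems start from the profinite completion $\widehat\Gamma$. Aka \cite{Aka} showed that $\widehat\Gamma$ determines $\Res_{k/\QQ}G$ over the $p$-adic fields, and deduced that it determines $\Gamma$ up to finitely many commensurability classes. See \cite{Kam,KK1} for refinements. In the presence of CSP the group $\widehat\Gamma$ determines $\zeta_\Gamma$.

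This leaves the question of how much can be recovered from the numbers $r_n(\Gamma)$ alone. We know of no earlier treatment of it. We answer it as follows (Theorem \ref{thm:A} is more precise, and allows primes to be inverted).

\begin{thm}\label{thm:main}
Let $\Gamma\subset G(k)$ and $\Gamma'\subset G'(k')$ be arithmetic groups of higher rank with CSP, and suppose that $\zeta_\Gamma=\zeta_{\Gamma'}$. Then $G$ and $G'$ have the same root system, $k$ and $k'$ have the same Dedekind zeta function, and $\Res_{k/\QQ}G\simeq\Res_{k'/\QQ}G'$ over $\QQ_p$ for almost all $p$. For fixed $\Gamma$, such groups $\Gamma'$ lie in finitely many commensurability classes.
\end{thm}

One cannot expect a single class, since there are non-commensurable groups of this kind with isomorphic profinite completions \cite{Aka,KK2}. There is a single class in some cases, for instance for $\SL_3(\ZZ)$ (Corollary \ref{cor:SL}). Under CSP, Aka also obtains finitely many \emph{isomorphism} classes with a given profinite completion. We do not prove the corresponding statement for $\zeta_\Gamma$. Information is certainly lost at individual primes: for odd $p$ the zeta function of $\SL_2(\cO)$ depends only on the residue field of the $p$-adic ring $\cO$ \cite{Jai}.

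Let us outline the proof. The Euler factor at $p$ is not a series in $p^{-s}$, because its degrees involve values of cyclotomic polynomials at $p$. So the factors cannot simply be read off from their product. We separate them by fixing the prime-to-$p$ part of the degree and letting its $p$-part grow. The smallest prime-to-$p$ parts which give fast growth are indices of Levi subgroups, and their cyclotomic factors reveal the splitting of $p$ and the twisting of $G$.

For finiteness we must bound the bad primes of $\Gamma'$ in terms of $\Gamma$ alone. The main local result is that, for large $p$, a compact open subgroup which is not hyperspecial has infinitely many characters whose degrees have too small a prime-to-$p$ part. Our tools here are the Glauberman correspondence, the orbit method, and the structure theorems of Nori and of Larsen and Pink. The root system is found separately, by factoring generic values of the Weyl dimension polynomial. That idea is due to Larsen \cite{Lar}. We combine it with the theorem of Green, Tao and Ziegler in order to exclude contributions from the finite places.

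Section \ref{sec:conv} fixes notations and states the main theorem. Section \ref{sec:hyp} treats hyperspecial subgroups and Section \ref{sec:open} arbitrary compact open subgroups. The root system is recovered in Section \ref{sec:weyl}, and the proof is completed in Section \ref{sec:proof}.

\section{Conventions and notations}\label{sec:conv}

\subsection{The groups $G$ and $\Gamma$}

Let $k$ and $G$ be as above, with $d=[k:\QQ]$ and absolute root system $\Phi$. Let $\Sigma$ be a finite set of rational primes, and let $S$ consist of the archimedean places of $k$ and the places above $\Sigma$. We assume that $\sum_{v\in S}\rk_{k_v}G\ge2$. We also assume CSP in the following form: \emph{the $S$-congruence kernel is central, and its order divides the number of roots of unity in $k$}. This is known whenever $G$ is $k$-isotropic, and in many other cases \cite{PR}. We write $\cA$ for the class of all groups $\Gamma\subset G(k)$ commensurable with $G(\cO_k[\Sigma^{-1}])$, for all such $k,G,\Sigma$. Objects attached to a second group $\Gamma'$ carry a prime.

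The words \emph{bounded} and \emph{large}, and the positive constants $b,c,C$, refer to bounds which depend only on $\Phi$ and $d$, unless stated otherwise. The values of $c$ and $C$ may change from line to line. Constants implied by $O$ and $\gg$ may depend on all fixed data, including $p$. We write $n_{p'}$ for the prime-to-$p$ part of $n$. Dirichlet series are formal, and characters of profinite groups are continuous.

\subsection{Types of places}

The Galois group of $\QQ$ acts on the Dynkin diagram of $\Res_{k/\QQ}G$, whose components correspond to the embeddings of $k$. Let $E$ be the fixed field of the kernel of this action. Suppose that $p$ is unramified in $E$. The \emph{type} of a place $v\mid p$ is the pair $(f_v,o_v)$, where $q_v=p^{f_v}$ is the size of the residue field and $o_v\in\{1,2,3\}$ is the order of Frobenius on the Dynkin diagram of $G$ over $k_v$. The type determines the quasi-split inner form of $G$ over $k_v$.

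By strong approximation, the closure $\overline\Gamma$ of $\Gamma$ in the restricted product of the $G(k_v)$, $v\notin S$, is compact and open. A place $v\mid p$ is \emph{good} for $\Gamma$ if $p\notin\Sigma$ is large and unramified in $E$, and $\overline\Gamma$ contains a hyperspecial subgroup $K_v$ of $G(k_v)$. Almost all places are good. Up to isomorphism, $K_v$ depends only on $\Phi$, $p$ and the type of $v$.

\subsection{The Euler factorization}

Let $T$ be a finite set of finite places containing those which are not good. For $v\notin T$ the group $K_v$ is maximal compact, so $\prod_{v\notin T}K_v$ is a direct factor of $\overline\Gamma$. Let $\overline\Gamma_T$ be the complementary factor. The kernel of $\widehat\Gamma\to\overline\Gamma$ is central of bounded order. Each $K_v$ is perfect, and is an extension of a finite group with trivial Schur multiplier by a pro-$p$ group. Hence the central extension splits over $\prod_{v\notin T}K_v$, and
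\[
\widehat\Gamma=\Gamma_T\times\prod_{v\notin T}K_v,
\]
where $\Gamma_T$ is a finite central extension of $\overline\Gamma_T$.

By superrigidity, the irreducible representations of $\Gamma$ correspond bijectively to the tensor products of an irreducible rational representation of $(\Res_{k/\QQ}G)(\CC)$ with an irreducible representation of $\widehat\Gamma$ (\cite{Mar}, \cite[\S2]{LL}). Thus
\begin{equation}\label{eq:euler}
\zeta_\Gamma=\zeta_\Phi^{\,d}\cdot\zeta_{\Gamma_T}\cdot\prod_{v\notin T}\zeta_{K_v},
\qquad \zeta_\Phi(s)=\sum_{\lambda\text{ dominant}}(\dim V_\lambda)^{-s}.
\end{equation}
The degrees of $\Gamma_T$ involve only finitely many primes. Their $p$-adic valuations are unbounded if and only if $p\notin\Sigma$ and $T$ contains a place above $p$. Indeed, in that case $\Gamma_T$ has an infinite virtually pro-$p$ quotient with finitely many characters of each degree. Otherwise its Sylow $p$-subgroups are finite.

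For $Z=\sum z_nn^{-s}$ and $m$ prime to $p$ we put
\[
\cN_p(Z;m,X)=\sum_{n\le X,\ n_{p'}\mid m}z_n .
\]
For series with nonnegative coefficients this is submultiplicative in $Z$.

\subsection{The main theorem}

\begin{thm}\label{thm:A}
Let $\Gamma\in\cA$.
\begin{enumerate}
\item[(i)] If $\Gamma'\in\cA$ and $\zeta_{\Gamma'}=\zeta_\Gamma$, then $\Phi'\simeq\Phi$, $E'=E$, $\Sigma'=\Sigma$, and $k$, $k'$ have the same Dedekind zeta function. For every $p$ unramified in $E$ there is a type-preserving bijection between the places of $k$ and of $k'$ above $p$.
\item[(ii)] There is a number $p_0$, depending only on $\Gamma$, such that for every such $\Gamma'$ all places above primes $p>p_0$ are good for $\Gamma'$. These groups $\Gamma'$ lie in finitely many commensurability classes.
\end{enumerate}
\end{thm}

Since $G$ and $G'$ are quasi-split at almost all places, this contains Theorem \ref{thm:main}.

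\section{Character degrees of hyperspecial subgroups}\label{sec:hyp}

In this section $p$ is large, $\cO$ is the ring of integers of an unramified extension of $\QQ_p$ with residue field $\FF_q$, and $G$ is a simply connected group scheme over $\cO$ with root system $\Phi$ and Lie algebra $\fg$. We put $K=G(\cO)$.

\subsection{Indices of Levi subgroups}

Let $M$ be a connected reductive $\FF_q$-subgroup of maximal rank in $G_{\FF_q}$. By the order formula \cite[\S2.9]{Car}, $|G(\FF_q):M(\FF_q)|_{p'}=Q_M(q)$, where
\[
Q_M(x)=\prod_i(x^{d_i}-\epsilon_i)\Big/\prod_i(x^{d'_i}-\epsilon'_i).
\]
Here the $d_i$ and $d'_i$ are the degrees of the two Weyl groups, and the $\epsilon_i,\epsilon_i'$ are roots of unity. Thus $Q_M$ is a product of cyclotomic polynomials, of degree $\frac12\operatorname{codim}M$. Only finitely many polynomials arise for a given $\Phi$.

A \emph{rational Levi subgroup} is a Levi subgroup defined over $\FF_q$. It need not lie in a rational parabolic subgroup. Let $e(\Phi)$ be half the least codimension of a proper Levi subgroup over $\overline\FF_q$:
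\[
\begin{array}{c|ccccccccc}
\Phi&A_l&B_l&C_l&D_l&G_2&F_4&E_6&E_7&E_8\\\hline
e(\Phi)&l&2l-1&2l-1&2l-2&5&15&16&27&57
\end{array}
\]
We use $B_l$ for $l\ge3$, $C_l$ for $l\ge2$ and $D_l$ for $l\ge4$. Let $e$ be the least degree of $Q_M$ for a proper rational Levi subgroup $M$, and call $M$ \emph{extremal} if $\deg Q_M=e$. By Lang's theorem every Frobenius-stable class of Levi subgroups has a rational member. Hence $e=e(\Phi)$, except for ${}^3D_4$. There the extremal subgroups have root system $A_2$ or $A_1^3$, and $e=9$. We put
\[
\gamma=\max\{\dim Z(M)/e: M\text{ extremal}\}.
\]
For a place $v$ we write $e_v,\gamma_v$ for the numbers attached to its type.

\begin{lemma}\label{lem:Q}
\begin{enumerate}
\item[(i)] If $\rk\Phi\ge2$ and $M\ne G$, then $Q_M$ has at least two distinct roots.
\item[(ii)] An extremal subgroup of the split form of $\Phi$ and an extremal subgroup of the form twisted by an involution have different polynomials $Q_M$.
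\end{enumerate}
\end{lemma}

\begin{proof}
(i) Suppose that $Q_M=(x\pm1)^i$. Then $i\ge1$ is the number of positive roots outside $M$. The coefficient of $x$ in $Q_M$ has absolute value at most $z=\dim Z(M)$, the number of degrees $d'_j$ equal to $1$. So $i\le z$. The roots of $M$ span a subspace of codimension $z$. It follows that $i=z$, and that removing one pair $\pm\alpha$ lowers the rank of $\Phi$. This is impossible in an irreducible root system of rank at least $2$.

(ii) Let $\epsilon=1$ for the split form and $\epsilon=-1$ for the twisted form. For $A_{n-1}$ with $n\ge3$, for $D_n$ and for $E_6$, the polynomials are respectively
\[
\frac{x^n-\epsilon^n}{x-\epsilon},\qquad
\frac{(x^n-\epsilon)(x^{n-1}+\epsilon\eta)}{x-\eta}\quad(\eta=\pm1),\qquad
\frac{(x^{12}-1)(x^9-\epsilon)}{(x^4-1)(x-\epsilon)}.
\]
The first and the third visibly determine $\epsilon$. The second vanishes at the primitive $2n$-th roots of unity exactly when $\epsilon=-1$.
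\end{proof}

\begin{lemma}\label{lem:orbit}
Let $H$ be a rational Levi subgroup of $G_{\FF_q}$, possibly the whole group, and let $Y\in\operatorname{Lie}(H)(\FF_q)$ be non-central. The size of the $H(\FF_q)$-orbit of $Y$ is divisible by $|H(\FF_q):M(\FF_q)|_{p'}$ for a proper rational Levi subgroup $M$ of $H$. If $Y$ is nilpotent, it is divisible by $(q-1)/2$ times such an index.
\end{lemma}

\begin{proof}
If the semisimple part of $Y$ is not central, let $M$ be its centralizer. Otherwise we may assume that $Y$ is nilpotent. The Jacobson--Morozov theorem gives a rational cocharacter $\lambda$ for which $Y$ has weight $2$. Let $M$ be the centralizer of $\lambda$. The centralizer of $Y$ is the product of $C_M(Y)$ and a unipotent group. The central subgroup $\lambda(\FF_q^\times)$ of $M(\FF_q)$ moves $Y$ through $(q-1)/2$ of its multiples, which gives the extra factor.
\end{proof}

\subsection{Divisors of the degrees}\label{sub:div}

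We recall the orbit method \cite{How,Jai}. Let $U$ be a uniform pro-$p$ group with Lie lattice $\fu$, where $p\ge5$. Its irreducible characters correspond to the $U$-orbits $\Omega$ of additive characters of $\fu$, by the formula
\begin{equation}\label{eq:kir}
\phi_\Omega(\exp y)=|\Omega|^{-1/2}\sum_{\xi\in\Omega}\xi(y).
\end{equation}
For $\xi\in\Omega$, the number $|\Omega|$ is the index in $\fu$ of the radical of the pairing $\xi([y,y'])$.

We apply this to the first congruence subgroup $K^1=\exp(p\fg(\cO))$. Call $\chi\in\Irr(K)$ \emph{deep} if it is nontrivial on $K^1$. By means of the Killing form, a deep $\chi$ lies over the character of $K^1$ attached to some $Y\in\fg(\cO/p^j)$, where $j\ge1$ and the reduction $Y_0\in\fg(\FF_q)$ is nonzero. Let $I_Y\subset G(\FF_q)$ be the image of the stabilizer of $Y$ in $K$. It fixes $Y_0$, and by Clifford theory
\begin{equation}\label{eq:cliff}
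|G(\FF_q):I_Y|\ \text{ divides }\ \chi(1).
\end{equation}

\begin{prop}\label{prop:div}
\begin{enumerate}
\item[(i)] The degree of a deep character $\chi$ is divisible by $Q_M(q)$ for a proper rational Levi subgroup $M$. In particular $\chi(1)_{p'}\ge cq^e$.
\item[(ii)] Suppose that $\rk\Phi\ge2$. There is a finite set $\mathcal D\subset\QQ[x]$, depending only on $\Phi$, such that the degree of every nontrivial $\chi\in\Irr(K)$ is a multiple of an integer $D(q)$ with $D\in\mathcal D$. Each $D$ has degree at least $2$, and is either a monomial or has two distinct roots.
\end{enumerate}
\end{prop}

\begin{proof}
Part (i) follows from \eqref{eq:cliff} and Lemma \ref{lem:orbit}. With Lemma \ref{lem:Q}(i) it gives (ii) for deep characters.

By Lusztig's Jordan decomposition \cite[Chapter 13]{DM}, the degrees of $G(\FF_q)$ are the values of finitely many polynomials of the form $D=aQ_MD_u$. Here $a\in\QQ$, $M$ is the connected centralizer of a semisimple element of the dual group, and $D_u$ is the degree polynomial of a unipotent character of $M$. If that character is nontrivial, then $x$ divides $D_u$. If it is trivial and $\chi\ne1$, then $M$ is proper and Lemma \ref{lem:Q}(i) applies. Finally, $\chi(1)\ge cq^2$ for nontrivial $\chi$ by \cite{LS}, so $\deg D\ge2$.
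\end{proof}

\subsection{Counting characters with a small prime-to-$p$ part}

\begin{prop}\label{prop:upper}
Let $C_1>0$, and let $p$ be large in terms of $\Phi$ and $C_1$. If $m\le C_1q^e$, then $\cN_p(\zeta_K;m,X)=O(X^\gamma)$.
\end{prop}

\begin{proof}
Let $\chi$ be deep with $\chi(1)_{p'}\le C_1q^e$, and let $Y\in\fg(\cO/p^j)$ be as above. By \eqref{eq:cliff} and Lemma \ref{lem:orbit}, $Y_0$ is not nilpotent, and the centralizer $M$ of its semisimple part is extremal. We have $I_Y\subset M(\FF_q)$.

For each such $M$ fix a lift to a Levi subgroup over $\cO$, with Lie algebra $\fm=\mathfrak z\oplus[\fm,\fm]$. The adjoint action $G\times\fm\to\fg$ is smooth at $(1,Y_0)$. So after conjugation by $K^1$ we may assume that $Y\in\fm(\cO/p^j)$. Then $\fm(\cO/p^j)$ is the Fitting null component of $\operatorname{ad}Y$. The stabilizer of $Y$ therefore normalizes it, and fixes the component $Y'$ of $Y$ in the derived algebra.

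Suppose that $Y'\neq0$. Then $I_Y$ fixes its leading term, a nonzero element of $[\fm,\fm](\FF_q)$. Lemma \ref{lem:orbit}, applied to $M$, gives $\chi(1)_{p'}\ge cq^{e+1}$, a contradiction.

Hence $Y\in\mathfrak z(\cO/p^j)$. This leaves $O(q^{je\gamma})$ possibilities for $Y$. Since $\operatorname{ad}Y$ is invertible on $\fg/\fm$, the associated character of $K^1$ has degree $q^{(j-1)e}$. At most $|K:K^1|$ characters of $K$ lie over it. Summing over the $j$ with $q^{(j-1)e}\le X$ gives the result.
\end{proof}

\section{Characters of arbitrary compact open subgroups}\label{sec:open}

Let $p$ be large, and let $F_u$, $u\in V$, be unramified extensions of $\QQ_p$ of total degree at most $d$, with residue fields of size $q_u=p^{f_u}$. Let $G_u$ be a simply connected $F_u$-group with root system $\Phi$ which splits over an unramified extension. It need not be quasi-split. In this section $K$ is any compact open subgroup of $\prod_uG_u(F_u)$.

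We use the theorem of Larsen and Pink \cite[Theorem 0.2]{LP}. A finite subgroup of $\GL_n$ over a field of characteristic $p$ has normal subgroups $H_3\subset H_2\subset H_1$ with the following properties: the index of $H_1$ is at most a constant $J(n)$, the group $H_1/H_2$ is a product of simple groups of Lie type in characteristic $p$, the group $H_2/H_3$ is abelian of order prime to $p$, and $H_3$ is a $p$-group.

\subsection{The characters attached to a semisimple element}

Let a cyclic group $A$ of order prime to $p$ act on a finite $p$-group $P$. The Glauberman correspondence is a canonical bijection between the $A$-invariant members of $\Irr(P)$ and $\Irr(P^A)$. We need three of its properties \cite[Theorems 13.1 and 13.29]{Isa}. If $A$ is an $\ell$-group, it sends $\phi$ to the unique constituent of $\phi|_{P^A}$ with multiplicity prime to $\ell$. It may be computed in stages along subgroups of $A$. It preserves the relation of lying over, for $A$-stable normal subgroups. By passing to finite quotients we apply it to pro-$p$ groups.

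\begin{lemma}\label{lem:GK}
Let $A$ act on a uniform group $U$, and let $\xi$ be an $A$-fixed character of $\fu$. The Glauberman correspondent of the character of $U$ attached to $\xi$ is the character of $U^A$ attached to $\xi|_{\fu^A}$.
\end{lemma}

\begin{proof}
We may assume that $A$ is an $\ell$-group. Restriction identifies the $A$-fixed characters of $\fu$ with the characters of $\fu^A$. If $\Omega$ is the orbit of $\xi$, then $\Omega^A$ is a single $U^A$-orbit, by coprimality. By \eqref{eq:kir}, the character of $U^A$ attached to $\eta$ occurs in $\phi_\Omega$ with multiplicity equal to a power of $p$ times the number of elements of $\Omega$ restricting to $\eta$. Modulo $\ell$, this number is $1$ if $\eta\in\Omega^A$ and $0$ otherwise.
\end{proof}

\begin{prop}\label{prop:lower}
There is a bounded integer $b$ with the following property. Let $s=(s_u)\in K$ have finite order prime to $p$, and put $m=b\,|K:C_K(s)|_{p'}$. Let the centralizer of $s_u$ in $G_u$ have codimension $2a_u$ and a centre of dimension $z_u$.
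\begin{enumerate}
\item[(i)] If $z_u>0$, then $\cN_p(\zeta_K;m,X)\gg X^{z_u/a_u}$.
\item[(ii)] If moreover $(z_{u'},a_{u'})=(z_u,a_u)$ for some $u'\ne u$, then $\cN_p(\zeta_K;m,X)\gg X^{z_u/a_u}\log X$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $A=\langle s\rangle$. Choose sufficiently small $K$-stable Lie lattices $\fu_u$ over the rings of integers of the $F_u$, so that $U=\exp\fu$, with $\fu=\bigoplus\fu_u$, is a uniform open normal subgroup of $K$. Let $\xi=(\xi_u)$ be an $A$-fixed character of $\fu$ which vanishes on $\fu^A\cap\QQ_p[\fu^A,\fu^A]$. If $z_u>0$, there are $\gg q_u^{jz_u}$ choices of $\xi_u$ of order $p^j$.

Let $\phi\in\Irr(U)$ be attached to $\xi$, and let $\xi_u$ have order $p^{j_u}$. The radical of $\xi$ contains $\fu^A$ and each $p^{j_u}\fu_u$. Hence
\begin{equation}\label{eq:deg}
\phi(1)\le\prod_uq_u^{j_ua_u}.
\end{equation}
By Lemma \ref{lem:GK}, the correspondent of $\phi$ is a linear character of $U^A$. It factors through the abelianization of the algebraic centralizer of $s$, so it extends to a linear character $\theta$ of $C_K(s)$.

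We claim that some $\chi\in\Irr(K)$ over $\phi$ satisfies $\chi(1)_{p'}\mid m$. Consider triples $(H,P,\psi)$ such that:
\begin{itemize}
\item $C_K(s)\subset H\subset K$, and $P\supset U$ is a normal pro-$p$ subgroup of $H$;
\item $\psi\in\Irr(P)$ is the correspondent of $\theta|_{P^A}$, and is $H$-invariant;
\item every irreducible character of $H$ over $\psi$ induces irreducibly to $K$.
\end{itemize}
By the Clifford correspondence, $(\operatorname{Stab}_K(\phi),U,\phi)$ is such a triple. Choose one with $P$ maximal. Let $\tilde P=O_p(H)$ be the largest normal pro-$p$ subgroup of $H$, and let $\tilde\psi\in\Irr(\tilde P)$ correspond to $\theta|_{\tilde P^A}$. It lies over $\psi$, and it is fixed by $C_K(s)$ because the correspondence is canonical. So $(\operatorname{Stab}_H(\tilde\psi),\tilde P,\tilde\psi)$ is another triple. It follows that $P=O_p(H)$.

The group $H$ embeds in $\GL_n(\ZZ_p)$ with $n$ bounded. Semisimplifying modulo $p$ embeds $H/P$ in $\GL_n(\FF_p)$. Apply the theorem of Larsen and Pink, in which now $H_3=1$. The Schur multiplier of a simple group of Lie type in characteristic $p\geq5$ has order prime to $p$, so the same holds for $H_1$. The obstruction to extending $\psi$ to the preimage of $H_1$ has $p$-power order, since $\psi$ extends across every subgroup of order prime to $p$ \cite[Corollary 6.28]{Isa}. So $\psi$ extends. Take an irreducible character of $H$ over the extension, and induce it to $\chi\in\Irr(K)$. Then $\chi$ lies over $\phi$, and $\chi(1)_{p'}$ divides $J(n)!\,|K:H|_{p'}$. This proves the claim, with $b=J(n)!$.

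We have $\chi(1)\le|K:U|\phi(1)$, and each $\chi$ arises from at most $|K:U|$ characters $\xi$. Letting only $\xi_u$ vary gives (i), by \eqref{eq:deg}. For (ii), fix $j_{u'}$ with $q_{u'}^{j_{u'}a_u}\le X^{1/2}$, and take $j_u$ as large as the bound $\chi(1)\le X$ permits. Each of these $\gg\log X$ choices contributes $\gg X^{z_u/a_u}$ characters $\xi$.
\end{proof}

We call a semisimple element \emph{isolated} if its centralizer is semisimple. The condition $z_u>0$ says that $s_u$ is not isolated. Isolated elements have bounded order. In type $A$ they are central, and in type $B$ their orders are powers of $2$.

If $s_u$ lies in a hyperspecial subgroup, then $s_u$ and its reduction have centralizers with the same root system. Also, every rational Levi subgroup $M$ is the centralizer of a rational point of $Z(M)^\circ$, as $p$ is large. So for hyperspecial $K$ and extremal $M$, Proposition \ref{prop:lower} gives
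\begin{equation}\label{eq:hyp}
\cN_p(\zeta_K;bQ_M(q),X)\gg X^{1/e}.
\end{equation}

\subsection{Reduction modulo $p$}\label{sub:nori}

For each $u$ choose a minimal parahoric subgroup containing the projection of $K$, and let $R_u$ be its reductive quotient. Over $\overline\FF_p$, the group $R_u$ is a subgroup of maximal rank in the simply connected group of type $\Phi$, and Frobenius acts on its root datum through an automorphism of $\Phi$. It is the whole group exactly when the parahoric subgroup is hyperspecial \cite{Tit}. We shall also use the following fact \cite{Vas}:
\begin{equation}\label{eq:frattini}
\text{a closed subgroup of $G(\cO)$ which maps onto $G(\FF_q)$ equals $G(\cO)$,}
\end{equation}
where $G$ and $\cO$ are as in Section \ref{sec:hyp}.

Let $R=\prod_u\Res_{\FF_{q_u}/\FF_p}R_u$, and let $\bar K\subset R(\FF_p)$ be the image of $K$. By minimality and the Borel--Tits theorem \cite{BT}, $\bar K$ has no nontrivial normal $p$-subgroup. Embed $R$ in $\GL_n$, with $n$ and the weights bounded. Let $\mathbf H\subset R$ be generated by the one-parameter groups $\exp(x\log y)$, where $y\in\bar K$ has order $p$. By Nori's theorem \cite[Theorem B]{Nor}, the elements of order $p$ in $\bar K$ and in $\mathbf H(\FF_p)$ generate the same group. Hence $\mathbf H$ is semisimple. It is normalized by $\bar K$, and $\bar K$ contains the image of $\mathbf H_{sc}(\FF_p)$.

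The group $\mathbf H_{sc}$ is a product of groups $\Res_{\FF_{p^g}/\FF_p}L$ with $L$ absolutely almost simple. We call these the \emph{components} of $K$. Let $t\in L(\FF_{p^g})$ be semisimple, with a centralizer of codimension at most $2a$ in $L$. Its image in $\bar K$ lifts to an element $s\in K$ of the same order as that image, and
\begin{equation}\label{eq:class}
|K:C_K(s)|_{p'}\le Cp^{ga}.
\end{equation}
Indeed, by coprimality the left side can be computed in $\bar K$. This group acts on $\mathbf H$ through $\operatorname{Aut}(\mathbf H)(\FF_p)$, in which the image of $\mathbf H_{sc}(\FF_p)$ is normal of bounded index.

\subsection{Subgroups which are not hyperspecial}

\begin{lemma}\label{lem:e}
Let $L$ be almost simple over $\overline\FF_p$, with root system $\Psi$. Suppose that $L^\nu$ maps with finite kernel to the simply connected group of type $\Phi$. Then $\nu e(\Psi)\le e(\Phi)$. Equality implies that $\nu=1$ and that $(\Psi,\Phi)$ is $(\Phi,\Phi)$, $(C_l,A_{2l-1})$ or $(G_2,B_3)$.
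\end{lemma}

\begin{proof}
We have $\nu\rk\Psi\le\rk\Phi$. Suppose that $\Phi$ is exceptional. If $\Psi$ is classical or $G_2$, then $e(\Psi)\le\frac52\rk\Psi$, with equality only for $G_2$. Also $\frac52\rk\Phi\le e(\Phi)$, with equality only for $G_2$. For the other $\Psi$ the rank bound leaves only $\nu=1$, or $\nu=2$ with $(\Psi,\Phi)=(F_4,E_8)$. These cases are read off from the table.

Now let $\Phi$ be classical, with a natural module of dimension $n$. Let $n_1$ be the least dimension of a nontrivial module for $L_{sc}$, so that $n\ge\nu n_1$. We have $e(\Psi)=n_1-1$ in types $A$ and $C$, $e(\Psi)=n_1-2$ in types $B$, $D$ and $G_2$, and $e(\Psi)<n_1-2$ otherwise. If $\Phi$ has type $A$ or $C$, then $e(\Phi)=n-1$ and the assertion follows.

In the orthogonal case $n\ge7$ and $e(\Phi)=n-2$. The assertion follows in the same way unless $\Psi$ has type $A$ or $C$. In type $A$ we have $\nu e(\Psi)\le n/2<n-2$. If $\Psi=C_l$ and $\nu e(\Psi)\ge n-2$, then $n\le\nu(2l-1)+2$. As $n\ge7$, this forces a symplectic module of dimension $2l$ to occur exactly once as a composition factor. That is impossible in an orthogonal module.
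\end{proof}

\begin{prop}\label{prop:small}
Suppose that $V=\{u\}$ and that $K$ is not hyperspecial. Write $f=f_u$, and let $e$ be the number attached to the quasi-split inner form of $G_u$. Then $K$ has infinitely many irreducible characters with $\chi(1)_{p'}\le Cp^{fe-1}$.
\end{prop}

\begin{proof}
Suppose first that $K$ has no component. Then $\bar K$ has order prime to $p$, so it has an abelian normal subgroup of bounded index and bounded rank. If this subgroup has an element of large order, we lift that element to $s$ and apply Proposition \ref{prop:lower}(i). Otherwise $|\bar K|$ is bounded, and so is $\chi(1)_{p'}$ for every $\chi$.

Now let $\Res_{\FF_{p^g}/\FF_p}L$ be a component, with root system $\Psi$. By \eqref{eq:class} and Proposition \ref{prop:lower}(i), it suffices to find $t$ and $a$ such that $ga<fe$ and $s$ is not isolated. Over $\overline\FF_p$ we have a map $L^g\to R_u^f$, and Frobenius permutes the factors on each side cyclically. So each copy of $R_u$ receives nontrivially the same number $\nu\geq1$ of copies of $L$, and each copy of $L$ maps nontrivially to the same number $\kappa\ge1$ of copies of $R_u$. Thus $g\kappa=f\nu$.

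Let $t$ have order at least $p-1$ in the connected centre of an extremal subgroup of $L$. Then $s$ has large order, so it is not isolated.

Suppose that $L$ is not ${}^3D_4$. We may take $a=e(\Psi)$, and Lemma \ref{lem:e} gives $ga\le f\nu e(\Psi)\le fe$. We are done unless $\nu=1$, $g=f$ and $(\Psi,\Phi)$ is one of the three listed pairs.
\begin{itemize}
\item If $\Psi=\Phi$, the parahoric subgroup is hyperspecial and $\bar K=R_u(\FF_{q_u})$. By \eqref{eq:frattini} this contradicts the hypothesis.
\item For $(C_l,A_{2l-1})$, replace $t$ by an involution with centralizer $\mathrm{Sp}_2\times\mathrm{Sp}_{2l-2}$. Then $a=2l-2<e$. The element $s$ is not central, hence not isolated.
\item For $(G_2,B_3)$, replace $t$ by an element of order $3$ with a centralizer of type $A_2$. Then $a=3<e$, and $s$ is not isolated.
\end{itemize}

Suppose finally that $L$ is ${}^3D_4$, so that $a=9$. If $\Phi$ is exceptional, the rank bound gives $9\nu<e$. Let $\Phi$ be classical, with a natural module of dimension $n\ge8\nu$, so that $e\ge n-2$. If $\kappa\ge2$, then $9g\le\frac92f\nu<fe$. If $\kappa=1$ and $\Phi=D_4$, then $g=f$ and $K$ is hyperspecial, as before.

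There remains the case $\kappa=1$, $\Phi\ne D_4$. Here Frobenius preserves the weights of the natural module up to sign, and its $g$-th power acts on each copy of $L$ by triality. So the character of the natural module on each copy is invariant under triality. A copy of $L$ therefore either shares a composition factor with another copy, or acts alone on composition factors of total dimension at least $24$. A composition factor shared by $i\ge2$ copies has dimension at least $8^i>24i$. Hence $n\ge24\nu$, and again $9g<fe$.
\end{proof}

\section{Generic values of the Weyl dimension polynomial}\label{sec:weyl}

\subsection{Two counting results}

Let $L_1,\dots,L_N$ be integral affine forms on $\ZZ^l$ with nonnegative coefficients and constant term $1$, whose linear parts are nonzero and pairwise non-proportional. By the theorem of Green, Tao and Ziegler \cite{GT,GTZ}, they are simultaneously prime at $\gg X^l(\log X)^{-N}$ points of $[X,2X]^l$.

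Let $F\in\QQ[y,\mu_1,\dots,\mu_l]$ have no root $y$ in $\QQ(\mu)$. By Cohen's bound for thin sets \cite[\S13.1]{Ser}, $F(y,\mu)$ has a rational root for only $O(X^{l-1/2}\log X)$ integral points $\mu\in[X,2X]^l$.

\subsection{Recovering the root system}

\begin{prop}\label{prop:root}
If $\Gamma,\Gamma'\in\cA$ have the same set of irreducible degrees, then $\Phi\simeq\Phi'$.
\end{prop}

\begin{proof}
Let $N,N'$ be the numbers of positive roots. We may assume that $N\le N'$ and $\rk\Phi'\ge2$. Let $\rho$ be half the sum of the positive roots, and put $h=\prod_{\alpha>0}\langle\rho,\alpha^\vee\rangle$. For a dominant weight $\mu$ we have
\[
\dim V_{h\mu}=\prod_{\alpha>0}L_\alpha(\mu),\qquad
L_\alpha(\mu)=1+h\frac{\langle\mu,\alpha^\vee\rangle}{\langle\rho,\alpha^\vee\rangle}.
\]
For a set $I$ of positive roots write $P_I=\prod_{\alpha\in I}L_\alpha$. Its leading homogeneous part is squarefree. We use coordinates with respect to the fundamental weights, and consider the $\mu\in[X,2X]^{\rk\Phi}$ for which the $L_\alpha(\mu)$ are distinct primes. As $X\to\infty$, such $\mu$ remain after finitely many thin sets or hypersurfaces are discarded.

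The number $\dim V_{h\mu}$ is a degree of $\Gamma'$. We factor it according to \eqref{eq:euler}, with $T'$ so large that $D(q_v)>1$ for all $v\notin T'$ and all $D$ in Proposition \ref{prop:div}(ii). For large $X$ the factor from $\Gamma'_{T'}$ is $1$. A nontrivial factor from a good place gives $D(q_v)=P_I(\mu)$ with $I\ne\emptyset$. A solution $y\in\QQ(\mu)$ of $D(y)=P_I(\mu)$ would be a polynomial, and the leading part of $P_I$ would be proportional to a proper power. So we may discard these $\mu$.

Hence some dominant weight $\lambda\ne0$ of $\Phi'$ has $\dim V_\lambda$ dividing $\dim V_{h\mu}$. By the Weyl dimension formula,
\[
\langle\lambda+\rho',\beta^\vee\rangle=c_\beta P_{I_\beta}(\mu)\qquad(\beta>0).
\]
Here the $I_\beta$ are disjoint and not all empty, and the $c_\beta$ are positive integers with product $h'$. There are finitely many possible systems $(c_\beta,I_\beta)$. After discarding finitely many hypersurfaces, we may assume that the \emph{polynomials} $c_\beta P_{I_\beta}$ satisfy all linear relations which hold among the $\beta^\vee$.

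Consider a relation $\beta_1^\vee+\beta_2^\vee=\beta_3^\vee$. If one of the three sets $I_{\beta_i}$ is empty, comparing leading parts shows that the other two are empty. Such relations connect all positive coroots of $\Phi'$, so no $I_\beta$ is empty. Thus $N=N'$, and $I_\beta=\{\alpha(\beta)\}$ for a bijection $\beta\mapsto\alpha(\beta)$.

Evaluating at $\mu=0$ shows that $c_\beta=\langle\lambda_0+\rho',\beta^\vee\rangle$ for a dominant weight $\lambda_0$. Since $\prod c_\beta=h'$, we have $\lambda_0=0$. Taking linear parts, we obtain a surjective linear map $\tau$ between the spans of the coroots such that
\[
\tau(\beta^\vee)=\frac{\langle\rho',\beta^\vee\rangle}{\langle\rho,\alpha(\beta)^\vee\rangle}\,\alpha(\beta)^\vee .
\]
So $\rk\Phi'\ge\rk\Phi$. As $N=N'$ we may exchange the two groups, and we conclude that $\tau$ is bijective.

The map $\tau$ matches the extremal rays of the cones spanned by the positive coroots. It therefore sends simple coroots to simple coroots, and identifies the coroot lattices. Coroots are primitive in these lattices, so $\tau(\beta^\vee)=\alpha(\beta)^\vee$ for every $\beta$. Hence $\tau$ is an isomorphism of the dual root systems.
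\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

Let $\Gamma,\Gamma'\in\cA$ have the same zeta function. By Proposition \ref{prop:root} we may write $\Phi'=\Phi$.

\subsection{Comparison of the types}

For $\sigma\in\operatorname{Gal}(\overline\QQ/\QQ)$, let $n_o(\sigma)$ be the number of components of the Dynkin diagram of $\Res_{k/\QQ}G$ which $\sigma$ preserves and on which it has order $o$. If $\sigma$ is a Frobenius element at an unramified prime $p$, this is the number of places of type $(1,o)$ above $p$.

\begin{lemma}\label{lem:n}
We have $n_o=n'_o$ for $o=1,2,3$.
\end{lemma}

\begin{proof}
In this proof $p$ is large in terms of both $\Gamma$ and $\Gamma'$.

First let $\Phi=A_1$. The degrees of $\SL_2(\FF_q)$ are $1$, $q$, $q\pm1$ and $(q\pm1)/2$. Deep characters have even degree by Proposition \ref{prop:div}(i). So if neither of $2p\pm1$ is a prime power, \eqref{eq:euler} gives
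\[
r_p(\Gamma)=r_1(\Gamma)\big(d+n_1(\mathrm{Frob}_p)\big).
\]
By Brun's sieve the excluded primes have density zero. Chebotarev's theorem gives $d+n_1=d'+n_1'$. Evaluating at $\sigma=1$ shows that $d=d'$, and the lemma follows.

Now let $\rk\Phi\ge2$, and fix $m$ prime to $p$. We claim that the product $Z_0$ of all factors in \eqref{eq:euler} other than those above $p$ satisfies
\begin{equation}\label{eq:slow}
\cN_p(Z_0;m,X)=O\big((\log X)^{d\rk\Phi}\big).
\end{equation}
If $\dim V_\lambda$ divides $mp^a$, then each coordinate of $\lambda+\rho$ divides $hmp^a$. This bounds the contribution of $\zeta_\Phi^d$. The group $\Gamma_T$ and each single $K_v$ with $v\nmid p$ contribute $O(1)$. If $K_v$ contributes a nontrivial character, then some $D(q_v)$ divides some $mp^a$, by Proposition \ref{prop:div}(ii). This happens for only finitely many $v\nmid p$. For a monomial $D$ that is clear. Otherwise it follows from Siegel's theorem that the largest prime factor of $D(x)$ tends to infinity if $D$ has two distinct roots \cite{Sie}. This proves \eqref{eq:slow}, and the same holds for $\Gamma'$.

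In the identity $\zeta_\Gamma=\zeta_{\Gamma'}$, cancel pairs of places above $p$ of the same type for as long as possible. Suppose that a place of residue degree $1$ remains. Choose such a place $v$ with $e_v$ minimal, say on the side of $\Gamma$. Let $M$ be extremal for $v$, and put $m=bQ_M(p)$. By \eqref{eq:hyp} and \eqref{eq:slow}, some remaining place $w\mid p$ of $k'$ has a deep character with $\chi(1)_{p'}\mid m$. Hence $Q_{M'}(p^{f_w})$ divides $bQ_M(p)$ for a proper rational Levi subgroup $M'$ at $w$.

Only finitely many polynomials are involved and $p$ is large. So $Q_{M'}(x^{f_w})$ divides $Q_M(x)$, and $f_we_w\le e_v\le\frac32e_w$. Thus $f_w=1$. By minimality $e_w=e_v$, and so $Q_{M'}=Q_M$. The types of $v$ and $w$ differ, and $e_v=e_w$ rules out that exactly one of them is ${}^3D_4$. Hence $\{o_v,o_w\}=\{1,2\}$, contrary to Lemma \ref{lem:Q}(ii). So no place of degree $1$ remains, and we conclude by Chebotarev's theorem.
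\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}(i)]
The function $n_1+n_2+n_3$ is the permutation character on the embeddings of $k$. So $d=d'$, and $k$ and $k'$ have the same Dedekind zeta function. An element $\sigma$ fixes $E$ exactly when $n_1(\sigma)=d$, so $E=E'$.

Let $\sigma$ be a Frobenius element at a prime $p$ unramified in $E$. Then $n_o(\sigma^f)$ is $f$ times the number of places of type $(f,o)$, plus a quantity determined by the types of the places of smaller degree. By induction on $f$, the types above $p$ agree.

Let $T$ and $T'$ consist of the places above a sufficiently large finite set of primes. Cancellation in \eqref{eq:euler} now gives $\zeta_{\Gamma_T}=\zeta_{\Gamma'_{T'}}$. The remark after \eqref{eq:euler} shows that $\Sigma=\Sigma'$.
\end{proof}

\subsection{Bounding the bad primes}

\begin{proof}[Proof of Theorem \ref{thm:A}(ii)]
Choose $p_1$ such that all places above primes $p>p_1$ are good for $\Gamma$. For these $p$ we identify the places of $k$ and $k'$ by a type-preserving bijection. Let $T'$ consist of the places of $k'$ which lie above a prime $p\le p_1$ or are not good for $\Gamma'$, and let $T$ be the corresponding set for $k$. Cancellation in \eqref{eq:euler} gives
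\[
Z:=\zeta_{\Gamma_T}=\zeta_{\Gamma'_{T'}}.
\]
Let $p>p_1$ be large, and suppose that the set $V$ of places of $T'$ above $p$ is not empty. We shall derive a contradiction. Choose $v\in V$ with $\delta=f_ve_v$ minimal and, subject to this, with $\gamma_v$ maximal.

We first examine $Z$ on the side of $\Gamma$. It is the product of the hyperspecial factors $\zeta_{K_w}$, $w\in V$, and of a series supported on integers of bounded $p$-adic valuation. Propositions \ref{prop:div}(i) and \ref{prop:upper} give
\begin{align}
\cN_p(Z;m,X)&=O(1)&&\text{if }m<cp^\delta,\label{eq:one}\\
\cN_p(Z;m,X)&=O(X^{\gamma_v})&&\text{if }m\le Cp^\delta.\label{eq:two}
\end{align}
For \eqref{eq:two}, note that the bound on $m$ allows a deep character at no more than one place $w\in V$, and that this place must satisfy $f_we_w=\delta$.

On the side of $\Gamma'$, let $K$ be the projection of $\overline{\Gamma'}$ to $\prod_{u\in V}G'(k'_u)$. It is a quotient of $\Gamma'_{T'}$. By \eqref{eq:one} and Proposition \ref{prop:small}, the projection of $K$ to $G'(k'_v)$ is hyperspecial. In the notation of Section \ref{sub:nori}, $\mathbf H$ therefore maps onto $\Res_{\FF_{q_v}/\FF_p}R_v$. So one component $\Res_{\FF_{q_v}/\FF_p}L$ of $K$ maps onto this group by an isogeny.

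Suppose that this component has trivial image at every other $u\in V$. Let $\Delta\subset\overline{\Gamma'}_{T'}$ consist of the elements with trivial reduction at all these $u$. Then $\Delta$ maps onto the quasi-simple group $R_v(\FF_{q_v})$. The simple quotient of that group is not a composition factor of the projection of $\Delta$ to $T'\setminus\{v\}$. Indeed, above $p$ the projection is a pro-$p$ group. Above a prime $\ell\ne p$, the theorem of Larsen and Pink allows only composition factors which are cyclic, of bounded order, or of Lie type in characteristic $\ell$. Hence the kernel $\Delta\cap G'(k'_v)$ of the projection still maps onto $R_v(\FF_{q_v})$. By \eqref{eq:frattini} it is hyperspecial. So $v$ is good for $\Gamma'$, contrary to $v\in V$.

The component therefore has nontrivial image at some $u\ne v$. As $L$ has root system $\Phi$, each geometric copy of $R_u$ receives exactly one copy of $L$, by an isogeny. In particular the parahoric subgroup at $u$ is hyperspecial. Choose $t\in L(\FF_{q_v})$ whose centralizer is an extremal subgroup $M$ with $\dim Z(M)=e_v\gamma_v$, and lift its image to $s\in K$ as in Section \ref{sub:nori}. The centralizers of $s_v$ and $s_u$ both have the root system of $M$. By \eqref{eq:class} and Proposition \ref{prop:lower}(ii), some $m\le Cp^\delta$ satisfies
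\[
\cN_p(Z;m,X)\ge\cN_p(\zeta_K;m,X)\gg X^{\gamma_v}\log X .
\]
This contradicts \eqref{eq:two}. All conditions imposed on $p$ depend only on $p_1$, $\Phi$ and $d$, so we have found $p_0$.

The field $k'$ embeds in $E$, and the quasi-split inner form of $G'$ is split by $E$. So there are finitely many possibilities for both. The group $G'$ is quasi-split at all finite places except those above primes $p\le p_0$. By Borel and Serre \cite{BS}, only finitely many forms of a given group are isomorphic to it at all places outside a fixed finite set. Finally $\Sigma'=\Sigma$, and the data $(k',G',\Sigma)$ determine the commensurability class of $\Gamma'$.
\end{proof}

\subsection{Some cases of uniqueness}

\begin{cor}\label{cor:SL}
Let $\Gamma$ be $\SL_n(\ZZ)$ with $n$ an odd prime, or the Chevalley group $G_2(\ZZ)$ or $F_4(\ZZ)$. Every $\Gamma'\in\cA$ with $\zeta_{\Gamma'}=\zeta_\Gamma$ is commensurable with $\Gamma$.
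\end{cor}

\begin{proof}
By Theorem \ref{thm:A}(i), we have $k'=\QQ$ and $\Sigma'=\emptyset$, and $G'$ is an inner form of $G$. In types $G_2$ and $F_4$ a $\QQ$-form is determined by its real form, and only the split real form has rank at least $2$.

In the remaining case $G'=\SL_1(B)$ for a central simple $\QQ$-algebra $B$ of degree $n$. If $B$ is not split, then $B\otimes\QQ_\ell$ is a division algebra for some prime $\ell$. The group $G'(\QQ_\ell)$ is then prosolvable, so $r_1(\Gamma')>1$. But $\SL_n(\ZZ)$ is perfect.
\end{proof}

\end{document}
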